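# Yang–Baxter homology, one layer at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter, Elhamdadi and Saito built the homology of a set-theoretic Yang–Baxter solution on one theorem: any coloring of the initial path of the $n$-cube extends uniquely to a Yang–Baxter coloring of the cube. We give a short proof in which the extension to one more dimension is written down explicitly. The only combinatorial fact used is that adjacent transpositions generate the symmetric group. We then deduce the invariance of their cocycle state sum, treating all oriented third Reidemeister moves at once.

## 1. Statement and previous work

Let $X$ be any set, and let $R\colon X^2\to X^2$ be any map satisfying
$$(R\times1)(1\times R)(R\times1)=(1\times R)(R\times1)(1\times R).\tag{YB}$$
We do not assume that $R$ is invertible or non-degenerate. Write $R(x,y)=(x\triangleright y,\ x\triangleleft y)$.

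Direct each edge of the cube $Q_n=[0,1]^n$ from $0$ to $1$. A square (2-face) in directions $i<j$ has two directed paths from its first vertex to its last. Its *input* goes in direction $i$ and then $j$. Its *output* goes in direction $j$ and then $i$.

A *coloring* assigns an element of $X$ to each edge so that, in every square, $R$ sends the input colors to the output colors:
$$\begin{array}{ccc}
01&\xrightarrow{\ x\triangleleft y\ }&11\\
{\scriptstyle x\triangleright y}\big\uparrow\phantom{\scriptstyle x\triangleright y}&&\phantom{\scriptstyle y}\big\uparrow{\scriptstyle y}\\
00&\xrightarrow{\quad x\quad}&10
\end{array}$$
The *initial path* of $Q_n$ starts at the origin and goes in directions $1,2,\dots,n$, in that order.

**Theorem 1** (Carter–Elhamdadi–Saito [1, Lemma 2.3 and §2.2]).

(a) *For every $(x_1,\dots,x_n)\in X^n$, exactly one coloring of $Q_n$ has these colors on its initial path.*

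(b) *Identify $X^n$ with the set of colorings of $Q_n$ by (a). Let $d_i^\epsilon\colon X^n\to X^{n-1}$ be restriction to the facet where coordinate $i$ equals $\epsilon$, the other coordinates being kept in order. Then the maps*
$$\partial_n=\sum_{i=1}^n(-1)^{n-i}\,(d_i^0-d_i^1)\colon\ \mathbb Z[X^n]\to\mathbb Z[X^{n-1}]$$
*satisfy $\partial_{n-1}\partial_n=0$.*

The homology of this complex is Yang–Baxter homology. Its application to knots is Theorem 2 in §3.

### Known proofs

The difficulty lies in (a). An edge can be reached by many sequences of squares, and all of them must give it the same color.

- **Tilings.** The proof in [1] sweeps paths across squares. It then uses arrangements of lines and planes to connect any two rhombus tilings of a $2n$-gon by hexagon flips. One can quote Matsumoto's theorem on reduced words [2] instead, but that theorem then carries the difficulty.

- **An order on faces.** The simplest self-contained proof I know for arbitrary $R$ is due to Korepanov, Sharygin and Talalaev [3, Theorem 2]. They first prove that the dependency graph of edges and squares is acyclic. They then prove a comparability lemma for the resulting partial order. Finally they induct along that order, reconciling competing colors inside 3-faces. Their argument covers all higher simplex equations as well.

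- **Higher-rank graphs.** For bijective $R$, part (a) is a case of a result of Hazlewood, Raeburn, Sims and Webster on colored boxes [4, §4]. Their proof uses a three-dimensional lemma and then an induction with three cases, in which colorings of overlapping boxes are shown to agree and are glued. Earlier, Robertson and Steger [5, Lemma 1.1] extended higher-rank words by one layer, filling it square by square and reducing compatibility to dimension three.

The chain complex can also be built without cubes. Lebed [6] and Przytycki [7] define face maps by braid diagrams, and the four families of face identities are checked by isotopies and third Reidemeister moves; see [8, §3]. Przytycki and Wang [9] use (a) to identify that complex with the original one. Farinati and García Galofre [10] obtain the complex from a differential bialgebra, after proving a normal form by rewriting.

### What is new

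The theorems are those of [1]. The contribution is their proofs.

1. In Theorem 1(a), the whole new layer of the cube is given by a formula. The first coordinate of (YB) says that the formula is well defined, and the other two say that it is a coloring. Existence and uniqueness come out together. There are no tilings, reduced words, orders on faces, gluing or case distinctions. The face identities then need no computation.

2. In Theorem 2, one counting argument handles every oriented third Reidemeister move. We neither check orientations separately nor invoke a generating set of moves such as Polyak's [11].

Several ingredients are old. The idea of adding one layer appears in [4, 5]. Identity (A) below is the familiar left action attached to a solution [12, 13]. The duality between crossings and squares comes from [14, 1].

## 2. Proof of Theorem 1

Put $P=(R\times1)(1\times R)$, so that
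$$P(a,b,t)=\big(a\triangleright(b\triangleright t),\ \ a\triangleleft(b\triangleright t),\ \ b\triangleleft t\big).$$
Then (YB) reads $P\,(R\times 1)=(1\times R)\,P$. In other words, whenever $R(a,b)=(c,d)$ and $t\in X$,
$$a\triangleright(b\triangleright t)=c\triangleright(d\triangleright t),\tag{A}$$
$$R\big(a\triangleleft(b\triangleright t),\ b\triangleleft t\big)=\big(c\triangleleft(d\triangleright t),\ d\triangleleft t\big).\tag{B}$$

**Proof of (a).** We induct on $n$, the case $n=0$ being trivial. The edges of $Q_{n+1}$ form a bottom copy of $Q_n$, a top copy, and one vertical edge over each vertex of $Q_n$. The initial path of $Q_{n+1}$ is that of the bottom, followed by the vertical edge over $\mathbf 1=(1,\dots,1)$. So it suffices to show that a coloring $L$ of the bottom and a color $z$ on that vertical edge extend uniquely.

Write $h(v)$ for the color of the vertical edge over $v$, and $L'(e)$ for the color of the top copy of $e$. The condition on the vertical square over an edge $e\colon u\to v$ is
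$$h(u)=L(e)\triangleright h(v),\qquad L'(e)=L(e)\triangleleft h(v).\tag{1}$$
The first equation forces
$$h(u)=a_1\triangleright(a_2\triangleright\cdots(a_k\triangleright z)\cdots),\tag{2}$$
where $a_1,\dots,a_k$ are the colors along a directed path from $u$ to $\mathbf 1$ in the bottom. The second equation then forces $L'$. This proves uniqueness.

The value (2) does not depend on the path. Indeed, a path is an ordering of the zero coordinates of $u$. Swapping two consecutive ones exchanges the input and output of a square, which leaves (2) unchanged by (A).

So define $h$ by (2), and $L'$ by the second equation of (1). The first equation of (1) holds because we may take a path that starts with $e$.

Only the top squares remain. Take a bottom square with input colors $(a,b)$, output colors $(c,d)$ and last vertex $w$, and put $t=h(w)$. By (1), the square above it has input colors $(a\triangleleft(b\triangleright t),\ b\triangleleft t)$ and output colors $(c\triangleleft(d\triangleright t),\ d\triangleleft t)$. Its condition is (B). ∎

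**Proof of (b).** For $i<j$ we have $d_i^\epsilon d_j^\eta=d_{j-1}^\eta d_i^\epsilon$, since both sides restrict a coloring to the face where coordinates $i,j$ equal $\epsilon,\eta$. These identities pair off all the terms of $\partial_{n-1}\partial_n$, and paired terms have opposite signs. ∎

**Remark (explicit faces).** Let $R_{[k]}$ denote $R$ acting on entries $k,k+1$. Move direction $i$ to the front of the initial path by adjacent swaps. Each swap replaces an input by an output, and the rest of the resulting path is the initial path of the facet where coordinate $i$ is $1$. Moving $i$ to the back gives the opposite facet. Hence
$$d_i^1=(\text{drop first entry})\circ R_{[1]}\cdots R_{[i-1]},\qquad d_i^0=(\text{drop last entry})\circ R_{[n-1]}\cdots R_{[i]}.$$
These are the face maps of [6, 7], as shown in [9]. In particular we recover the formulas of [1]:
$$\begin{aligned}
\partial_2(x,y)={}&(x)+(y)-(x\triangleright y)-(x\triangleleft y),\\
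\partial_3(x,y,z)={}&(x,y)+(x\triangleleft y,\,z)+\big(x\triangleright y,\,(x\triangleleft y)\triangleright z\big)\\
&-(y,z)-(x,\,y\triangleright z)-\big(x\triangleleft(y\triangleright z),\,y\triangleleft z\big).
\end{aligned}$$

## 3. The knot invariant

Call $(x,y)$ a *fixed pair* if $R(x,y)=(x,y)$. As in [1], a solution $(X,R)$ is a *biquandle* if:

- the map $R$, all maps $y\mapsto x\triangleright y$, and all maps $x\mapsto x\triangleleft y$ are bijective;
- every element of $X$ is the second entry of exactly one fixed pair.

Read at the four corners of a square, the first condition says:

> **(S)** Any colors on two adjacent edges of a square extend uniquely to a coloring of that square.

Let $D$ be an oriented classical or virtual link diagram. Its *semiarcs* are the pieces obtained by cutting both strands at every classical crossing. Virtual crossings are ignored.

Consider a disc crossed by $m$ simple strands, numbered from lowest to highest. Label each region of the disc by a vertex of $Q_m$: coordinate $i$ is $0$ to the right of strand $i$ and $1$ to its left. Each semiarc in the disc then determines an edge of $Q_m$, and each crossing determines a square. A crossing $\tau$ has sign $\varepsilon(\tau)=+1$ exactly when its regions $00,10,11,01$ occur in clockwise order.

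A *coloring of $D$* assigns elements of $X$ to the semiarcs so that the four semiarcs at each classical crossing color its square. The input colors at $\tau$ are $x_\tau$, on the under-arc to the right of the over-strand, and $y_\tau$, on the over-arc to the left of the under-strand. This is the rule of [1], for crossings of both signs.

Given an abelian group $A$ and a map $\psi\colon X^2\to A$, define the *weight* of a coloring $C$ and the *state sum* by
$$W(C)=\sum_\tau\varepsilon(\tau)\,\psi(x_\tau,y_\tau)\in A,\qquad \Phi(D)=\sum_C\,[W(C)]\in\mathbb Z[A].$$

**Theorem 2** ([1, Proposition 3.7]). *Let $X$ be a finite biquandle. Suppose that $\psi\circ\partial_3=0$ and that $\psi$ vanishes on fixed pairs. Then $\Phi$ is an invariant of oriented classical and virtual links.*

**Proof.** Virtual moves change neither the classical crossings nor the way semiarcs join them, so they preserve $\Phi$. For each classical move, we give a bijection between the colorings of the two pictures inside the disc of the move. It will preserve the weight and the colors on the boundary of the disc, which suffices.

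*Move I.* There are $|X|$ fixed pairs. Each is determined by its first entry $x$, since the equation $x\triangleright y=x$ determines $y$. So every element is also the first entry of exactly one fixed pair. Consequently the unique solution $y$ of $x\triangleright y=x$ gives a fixed pair $(x,y)$. Likewise, so does the unique solution $x$ of $x\triangleleft y=y$.

The loop of a kink joins an outgoing end of the crossing to an incoming end, so it encloses the corner $00$ or $11$. It therefore imposes $x\triangleright y=x$ or $x\triangleleft y=y$. Thus the colorings of the kink are exactly the fixed pairs. The two free ends have the same color, each color occurs once, and the weight is $0$. The same is true of a strand without a kink.

*Move II.* Both crossings correspond to the square $Q_2$, and the two sides of the bigon are adjacent edges of it. By (S), the two crossings color $Q_2$ identically. So each strand has the same color at both ends. By (S) again, these two colors are arbitrary and determine the rest. The crossings have opposite signs, so the weight is $0$. The same is true of two disjoint strands.

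*Move III.* Let $v\in Q_3$ label the central triangle before the move. Afterwards its label is the opposite vertex $v'$, while the six outer regions keep their labels. So the two pictures correspond to the two halves of the surface of $Q_3$: the union $F$ of the three squares at $v$, and the union $F'$ of the three squares at $v'$. The six outer semiarcs correspond to the edges of the hexagon $H=F\cap F'$.

Every square of $F'$ has two adjacent edges in $H$. By (S), restriction of colorings from $Q_3$ to $F$ is therefore injective. Also by (S), a coloring of $F$ is determined by the three edges at $v$, so $F$ has at most $|X|^3$ colorings. By Theorem 1, $Q_3$ has exactly $|X|^3$. Hence restriction to $F$ is bijective, and likewise for $F'$. This matches the colorings of $F$ with those of $F'$ and preserves the colors on $H$.

To compare weights, let $c$ be the cellular chain $\sum_\tau\varepsilon(\tau)\,(\text{square of }\tau)$ of the first picture, and $c'$ that of the second. By the sign rule, each summand is oriented by going clockwise around its crossing. The inner edges thus cancel in the boundary, and both $c$ and $c'$ have boundary $H$, traversed clockwise around the disc.

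So $c-c'$ is a 2-cycle on the surface of the cube with coefficients $\pm1$, which means that $c-c'=\pm\partial Q_3$. If the cube has initial colors $(x,y,z)$, the two weights therefore differ by $\pm\psi(\partial_3(x,y,z))=0$. ∎
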